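\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Reflection operators at roots of unity and a dimension formula for conformal embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

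\begin{abstract}
We prove a product formula for the quantum dimension of every simple object in the fusion category of the conformal embedding of $\g$ at the dual Coxeter level into $\mathfrak{so}(\g)$ at level 1, for every simple Lie algebra $\g$. Up to tensoring with the fermion, the simple objects are indexed by subsets of the Dynkin diagram. The dimension is a product, over the pairs of nodes which the subset separates, of trigonometric constants determined by the poles of $R$-matrices. For $\mathfrak{sl}_N$ this is the formula that Edie-Michell and Wenzl obtained from Hecke--Clifford algebras. An equivalent statement is an evaluation formula for Macdonald polynomials at $(q,t)=(-1,0)$. Our method is to realise each dimension as the quantum trace of a solution of the reflection equation for the quantum loop algebra of $\g$. At the dual Coxeter level this trace can be computed by crossing symmetry.
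\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra with dual Coxeter number $h$. The adjoint representation gives a conformal embedding $\mathcal V(\g,h)\subset\mathcal V(\mathfrak{so}(\g),1)$, and so an \'etale algebra $A$ in the modular category $\Ca$ of $\mathcal V(\g,h)$-modules. The fusion category $\Ca_A$ of $A$-modules is one of the basic examples of a quantum subgroup. The squared dimensions of its simple objects are indices of the subfactors studied by Xu \cite{Xu}, and the category also governs the vacua of two-dimensional adjoint QCD \cite{KORS}.

For $\g=\mathfrak{sl}_N$, Edie-Michell and Snyder \cite{EMS} found a skein presentation of $\Ca_A$. Edie-Michell and Wenzl \cite{EMW} then used Hecke--Clifford algebras to classify the simple objects and to prove a product formula for their dimensions. Bergquist \cite{Ber} has recently given presentations in types $B$, $C$ and $D$, and the rank two cases have been computed individually \cite{CRT,Hill}. The proof in \cite{EMW} depends on Schur--Weyl duality and on Pfaffian recursions for Schur $Q$-functions, neither of which is available for an arbitrary $\g$.

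The aim of this paper is to give an analogue of the Weyl dimension formula for $\Ca_A$ in all Lie types. The constants in the formula come from the quantum loop algebra of $\g$, which plays no part in the definition of $\Ca_A$. We assume throughout that the rank $r$ is at least 2.

\begin{defn}\label{def:c}
Let $I$ be the set of nodes of the Dynkin diagram, let $a\mapsto a^*$ be the involution of $I$ given by $-w_0$, and let $r^\vee\in\{1,2,3\}$ be the lacing number. Put $H=r^\vee h$. For $a,b\in I$ write
\[D_{ab}(x)=\prod_{n\in E_{ab}}(x-v^n)\]
for the denominator of the normalised $R$-matrix of the $a$-th and $b$-th fundamental modules (see Subsection~\ref{sub:loop}). Here $E_{ab}$ is a multiset of integers between $1$ and $H$, known explicitly in every type. For $a\ne b$ and $S\subseteq I$ we define
\[c_{ab}=\frac{\prod_{n\in E_{a^*b}}2\cos\frac{\pi n}{2H}}{\prod_{n\in E_{ab}}2\sin\frac{\pi n}{2H}},\qquad\qquad \delta_S=\prod_{a\in S,\ b\notin S}c_{ab}^{-1/2}.\]
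\end{defn}

Our main result is the dimension formula in the next theorem.

\begin{thm}\label{thm:main}
The simple objects of $\Ca_A$ are indexed, up to isomorphism, by
\[\{S: S\subseteq I,\ |S|\text{ odd}\}\ \cup\ \{(S,\pm):S\subseteq I,\ |S|\text{ even}\},\]
and their quantum dimensions are
\[d(S)=\sqrt2\,\delta_S,\qquad d(S,\pm)=\delta_S.\]
\end{thm}

Thus $3\cdot2^{r-1}$ dimensions are determined by $\binom r2$ constants. In the classical types the constants take the following form, where $a<b$, the nodes are numbered as in Bourbaki, and $t(x)=\tan\frac{\pi x}{2h}$.
\begin{equation}\label{eq:classical}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
\text{type}&c_{ab}\\\hline
A_r&\sin\frac{\pi(b-a)}{2h}\big/\sin\frac{\pi(b+a)}{2h}\\
C_r&t\big(\frac{b-a}2\big)\big/t\big(\frac{b+a}2\big)\\
B_r\text{ or }D_r,\text{ no spin node}&t(b-a)/t(b+a)\\
B_r\text{ or }D_r,\text{ only $b$ a spin node}&t\big(\frac h2-a\big)\\
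D_r,\text{ both spin nodes}&(r-1)^{-1/2}
\end{array}
\end{equation}
In type $A$ a subset of $I$ is a strict partition, and we recover the dimension formula of \cite{EMW}. As far as we know, no product formula was previously known in the other types.

The theorem can be restated without categories. Let $P_\la(q)$ be the Macdonald polynomial of $\g$ at $t=0$, and put $\om_S=\sum_{a\in S}\om_a$. Normalise the invariant form so that the highest root satisfies $(\theta,\theta)=2$. For a virtual character $f=\sum f_\mu e^\mu$ write $d(f)=\sum f_\mu e^{\pi\ii(\mu,\rho)/h}$.

\begin{thm}\label{thm:eval}
For every $S\subseteq I$ we have $d(P_{\om_S}(-1))=2^{|S|/2}\,\delta_S$.
\end{thm}

This is not a specialisation of Macdonald's evaluation formula, whose point of evaluation $t^\rho$ degenerates at $t=0$. The special values matter: for $\mathfrak{sl}_3$, the principal specialisation of $P_\rho$ with a generic parameter already has a non-cyclotomic factor.

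The reason for the formula is a coincidence which occurs at level $h$. Let $W$ be a fundamental module of the quantum loop algebra with parameter $v$. There is a reflection operator $W(z)\to W(z^{-1})$ which commutes with the finite quantum group. At $z=\ii$ it is an involution, and we show that its character is a Macdonald polynomial at $q=-1$. On the other hand $W(z)^{**}\cong W(v^{-2H}z)$. Level $h$ corresponds to $v^{2H}=-1$, and there the involution becomes a map $W\to W^{**}$. A loop carrying such a map can be pulled away from the other strands, at the cost of one scalar for each strand. These scalars have absolute value $c_{ab}$.

\begin{remark}
Reflection operators, and the use of crossing symmetry to simplify their traces, go back to Sklyanin \cite{Sk}. Appel and Vlaar \cite{AV} constructed such operators for all quantum affine symmetric pairs. We construct the ones we need directly, because we have to control their poles at a root of unity. In type $A$, the polynomials $P_\la(-1)$ are the $\widetilde Q$-polynomials of Pragacz and Ratajski \cite{PR}. We do not treat the other families of conformal embeddings, nor the semisimplicity conjecture of \cite{EMW} for the interpolating categories.
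\end{remark}

The rest of the paper is arranged in three sections.

In Section~\ref{sec:prelim} we collect the facts we use about $\Ca_A$, Macdonald polynomials and fundamental modules.

In Section~\ref{sec:refl} we construct the reflection operators, show that they can be specialised at our root of unity, and identify their characters. We then compute their traces recursively.

In Section~\ref{sec:desc} we label the simple objects of $\Ca_A$ by a positivity argument, and express their dimensions through Macdonald polynomials. The two theorems follow, and we finish with examples.

\section{Preliminaries}\label{sec:prelim}

We write $\chi_\la$ for the irreducible characters of $\g$, $\mathcal R$ for their $\Z$-span, and $f\mapsto\bar f$ for the involution $e^\mu\mapsto e^{-\mu}$. Let $\mathcal W_k$ be the group generated by the Weyl group and the translations by $k$ times the long roots, with sign character $\varepsilon$. We fix
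\[\zeta=e^{\pi\ii/2H}.\]

\subsection{The category $\Ca_A$}\label{sub:cat}
The simple objects $L_\nu$ of $\Ca$ are indexed by the dominant weights with $(\nu,\theta)\le h$. There is a ring surjection $\mathcal R\to K_0(\Ca)$ sending $\chi_\nu$ to $L_\nu$ for these $\nu$. By the Kac--Walton formula, the multiplicity of $L_\nu$ in the image of $f$ is
\begin{equation}\label{eq:KW}
[f:L_\nu]=\sum_{u\in\mathcal W_{2h}}\varepsilon(u)f_{u(\nu+\rho)-\rho}.
\end{equation}
Composing with the free module functor gives a ring map $F:\mathcal R\to K_0(\Ca_A)$, and $F(f)$ has dimension $d(f)$.

The local $A$-modules are the modules of $\mathcal V(\mathfrak{so}(\g),1)$. They consist of $\one$, the fermion $g$, and the spinors. For $r$ even there are two spinors, which are invertible and exchanged by $g$. For $r$ odd there is one, and its square is $\one\oplus g$. The sum of the spinors is $L_\rho^{\oplus2^{\lfloor r/2\rfloor}}$ as an object of $\Ca$ \cite{KW,CKMP}. The module $\one\oplus g$ is a fermionic Fock space. If $p^2$ records conformal weight, its character is
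\begin{equation}\label{eq:fock}
\prod_{n\ge1}\Big((1+p^{2n-1})^r\prod_{\alpha}(1+p^{2n-1}e^\alpha)\Big),
\end{equation}
where $\alpha$ runs over all roots.

\begin{thm}[{\cite[Section 4]{BEK}; see also \cite[Theorem 2.13]{Os}}]\label{thm:BEK}
Let $b_{\tau\nu}$ be the multiplicity of $L_\nu$ in the simple local module $\tau$. Then $K_0(\Ca_A)\otimes\C\cong\bigoplus_{\tau,\nu}\operatorname{Mat}_{b_{\tau\nu}}(\C)$. A simple local module $\tau'$ acts on the block $(\tau,\nu)$ by the ratio $S_{\tau'\tau}/S_{\one\tau}$ of entries of the $S$-matrix of the local modules.
\end{thm}

In particular $g$ acts by $1$ when $\tau\in\{\one,g\}$, and by $-1$ when $\tau$ is a spinor.

\subsection{Macdonald polynomials at $t=0$}
The denominator identity of the untwisted affine algebra of $\g$ reads
\begin{equation}\label{eq:denom}
\Delta_q:=\prod_{\alpha>0}(1-e^{-\alpha})\prod_{n\ge1}\Big((1-q^n)^r\prod_\alpha(1-q^ne^\alpha)\Big)
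=\sum_{u\in\mathcal W_h}\varepsilon(u)\,q^{(|u\rho|^2-|\rho|^2)/2h}e^{u\rho-\rho}.
\end{equation}
For $f,f'\in\mathcal R[q]$ let $(f,f')_q$ be the coefficient of $e^0$ in $f\bar f'\Delta_q$. By \eqref{eq:denom} this is a polynomial in $q$.

The local Weyl module $W_{\rm loc}(\la)$ is the universal finite-dimensional $\g[s]$-module generated by a vector of weight $\la$ which is killed by $\mathfrak n^+[s]$ and $s\mathfrak h[s]$. It is graded by the degree in $s$.

\begin{thm}[\cite{Mac,CI}]\label{thm:mac}
The graded character of $W_{\rm loc}(\la)$ is the Macdonald polynomial $P_\la(q)$. It lies in $\chi_\la+\sum_{\mu<\la}\Z[q]\chi_\mu$, and for $\la=\sum\la_a\om_a$ we have
\[(P_\la,P_\mu)_q=\delta_{\la\mu}\prod_{a\in I}\prod_{n=1}^{\la_a}(1-q^n).\]
\end{thm}

\subsection{The quantum loop algebra}\label{sub:loop}
Let $U$ be the quantum loop algebra of $\g$ over $\F=\C(v)$. It has Chevalley generators $e_j,f_j,k_j^{\pm1}$ for $j\in I\cup\{0\}$, with $k_0=k_\theta^{-1}$, and the parameter at $j$ is $v^{r^\vee(\alpha_j,\alpha_j)/2}$. We follow the conventions of \cite{Ja}, so that
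\[\Delta(e_j)=e_j\otimes1+k_j\otimes e_j,\qquad\Delta(f_j)=f_j\otimes k_j^{-1}+1\otimes f_j.\]
The generators with $j\in I$ give the finite quantum group $U_I$, whose simple modules we denote by $V_\la$. All modules are finite-dimensional and of type 1. For a module $M$, let $M(z)$ be its twist by the Hopf automorphism $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$, where $z$ is a scalar or a variable.

Let $\mathsf k$ act on vectors of weight $\mu$ by $v^{2r^\vee(\mu,\rho)}$, and put $\tr_v(Y)=\tr(\mathsf k^{-1}Y)$. Computing the square of the antipode on generators shows that
\begin{equation}\label{eq:dd}
\mathsf k^{-1}:M(v^{-2H})\longrightarrow M^{**}
\end{equation}
is an isomorphism of $U$-modules.

Let $W_a$ be the simple module whose Drinfeld polynomials are $1-u$ at $a$ and $1$ elsewhere. Let $w_a$ be its highest weight vector. For $S\subseteq I$ put $W_S=\bigotimes_{a\in S}W_a$, in any order, with highest weight vector $w_S$. We use the following known results.

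\begin{thm}\label{thm:facts}\leavevmode
\begin{enumerate}[(a)]
\item \cite{FM} We have $W_a^*\cong W_{a^*}(v^{-H})$. Every simple module of highest weight $\om_a$ is a twist of $W_a$.
\item \cite{AK,FM,FO} There is a unique intertwiner $R_{ab}(x):W_a(y)\otimes W_b(z)\to W_b(z)\otimes W_a(y)$, rational in $x=z/y$, which preserves highest weight vectors. It is regular at $0$ and $\infty$, and $R_{ba}(x^{-1})R_{ab}(x)=1$. Its least common denominator is $D_{ab}(x)=\prod_{n\in E_{ab}}(x-v^n)$, where $E_{ab}=E_{ba}=E_{a^*b^*}$ is a non-empty multiset of integers in $[1,H]$.
\item \cite{Kas,FM,KKKO} A tensor product of modules $W_{a_j}(z_j)$ is simple if and only if $D_{a_ja_l}(z_l/z_j)\ne0$ for all $j\neq l$. A product of two such modules has simple socle.
\item \cite{Ch} If $(\om_a,\theta)=1$, then $W_a\cong V_{\om_a}$ over $U_I$. In type $E_8$ we have $W_8\cong V_\theta\oplus V_0$.
\item \cite{Kas} A twist of $W_a$ by some $\pm v^n$ has a global basis. Its span over $\Z[v^{\pm1}]$ is stable under divided powers, and its extremal vectors are obtained from one another by divided powers.
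\item \cite{CP01,BN,Na} We have $\dim W_{\rm loc}(\om_S)=\dim W_S$.
\end{enumerate}
\end{thm}

Some references replace $x$ by $x^{-1}$ in (b). This has no effect on the constants $c_{ab}$. By (b) and (c), the module $W_S$ is simple. If $M$ and $N$ are tensor products of twisted fundamental modules, we write $R_{M,N}:M\otimes N\to N\otimes M$ for the product of the operators $R_{ab}$ of their factors.

\subsection{Dorey's rule}
Call a node $a$ \emph{basic} if $(\om_a,\theta)=1$, or if $\g=E_8$ and $a=8$. In types $A$ and $C$ all nodes are basic. The other fundamental modules are obtained from basic ones by the following cases of Dorey's rule \cite{CP96,OS}. An entry $a{:}\,(b,m)(c,n)$ means that $W_a$ embeds in the tensor product of $W_b(v^m)$ and $W_c(v^n)$, taken in one of the two orders. We abbreviate $(b,m)(b,-m)$ to $(b,\pm m)$.
\begin{equation}\label{eq:dorey}
\renewcommand{\arraystretch}{1.25}
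\begin{array}{l|l|c|c}
&\text{embeddings}&\max s_a&H/2\\\hline
B_r&a{:}\,(a-1,2)(1,2-2a)\quad(2\le a\le r-1)&2r-4&2r-1\\
D_r&a{:}\,(a-1,1)(1,1-a)\quad(2\le a\le r-2)&r-3&r-1\\
E_6&3{:}\,(1,\pm1),\quad5{:}\,(6,\pm1),\quad4{:}\,(3,1)(1,-2),\quad2{:}\,(1,-3)(6,3)&3&6\\
E_7&6{:}\,(7,\pm1),\quad5{:}\,(6,1)(7,-2),\quad4{:}\,(5,1)(7,-3),&&\\
&1{:}\,(7,\pm5),\quad3{:}\,(1,\pm1),\quad2{:}\,(7,-4)(1,3)&8&9\\
E_8&7{:}\,(8,\pm1),\quad6{:}\,(7,1)(8,-2),\quad5{:}\,(6,1)(8,-3),\quad4{:}\,(5,1)(8,-4),&&\\
&1{:}\,(8,\pm6),\quad3{:}\,(1,\pm1),\quad2{:}\,(8,-5)(1,3)&9&15\\
F_4&3{:}\,(4,\pm1),\quad2{:}\,(3,1)(4,-2),\quad1{:}\,(4,\pm4)&4&9\\
G_2&2{:}\,(1,\pm1)&1&6
\end{array}
\end{equation}
Here we define $s_a=0$ for basic nodes, and $s_a=\max(s_b+|m|,s_c+|n|)$ for an entry $a{:}\,(b,m)(c,n)$. The only numerical information we need from the table is that
\begin{equation}\label{eq:width}
s_a<H/2\qquad\text{for all }a\in I.
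\end{equation}

\section{Reflection operators at a root of unity}\label{sec:refl}

The goal of this section is Proposition~\ref{prop:rec}, a recursion for the numbers $d(P_{\om_S}(-1))$. We first work with $v$ generic, and then specialise both to $v=\zeta$ and to $v=1$.

\subsection{The coideal subalgebra}
Let $T$ be Lusztig's braid operator for the longest element of the finite Weyl group. It acts on $U$ and on modules, and $T(u)$ acts as $TuT^{-1}$.

\begin{defn}
For a parameter $\varsigma\in\F^\times$, which will be fixed below, put
\[J'=T(e_0)k_0^{-1},\qquad J=f_0+\varsigma J'.\]
Let $B$ be the subalgebra of $U$ generated by $U_I$ and $J$.
\end{defn}

This is the quantum symmetric pair subalgebra in which all nodes of $I$ are black. It satisfies $\Delta(B)\subseteq B\otimes U$ \cite[Proposition 5.2]{Ko}. Hence if $K$ is $B$-linear and $M$ is a $U$-module, then $K\otimes\id_M$ is $B$-linear.

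On $M(z)$ the element $J$ acts as $z^{-1}f_0+\varsigma zJ'$. Both $f_0$ and $J'$ have weight $\theta$, and both commute with $e_j$ for $j\in I$. For $J'$ this follows by applying $T$ to $[f_{j^*},e_0]=0$, since $T(f_{j^*})=-k_j^{-1}e_j$.

The next lemma is a variant of results in \cite{HJ,AV}.

\begin{lem}\label{lem:image}
Let $M$ be a $U$-module and $z$ a variable. Over $\F(z)$, the algebras $B$ and $U$ have the same image in $\End(M(z))$. In particular they have the same submodules.
\end{lem}
\begin{proof}
The subalgebra $U'$ generated by $U_I$ and $f_0$ contains the Drinfeld generators $h_{j,-1}$ and $x_{j,0}^\pm$ \cite{Be}. The commutator with $h_{j,-1}$ sends $x^\pm_{j,n}$ to a fixed non-zero multiple of $x^\pm_{j,n-1}$. It is therefore surjective on the finite-dimensional span of the images of the $x_{j,n}^\pm$, $n\in\Z$, in $\End(M)$. So it is invertible there, with inverse a polynomial in itself. It follows that $U'$ and $U$ have the same image in $\End(M)$.

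Choose a basis of this image consisting of words in $U_I$ and $f_0$, and replace each $f_0$ by $zJ=f_0+\varsigma z^2J'$. The new words are linearly independent at $z=0$, and hence over $\F(z)$.
\end{proof}

\subsection{Reflection operators for generic $v$}

\begin{defn}
A \emph{reflection} of $W_a$ with centre $\gamma\in\F^\times$ is a $B$-linear isomorphism
\[K_a(z):W_a(z)\to W_a(\gamma/z)\]
over $\F(z)$ which fixes $w_a$.
\end{defn}

Given reflections of $W_b$ and $W_c$ with centres $\gamma_b$ and $\gamma_c$, we obtain a $B$-linear isomorphism
\begin{equation}\label{eq:fuse}
(K_c(z_2)\otimes1)\,R_{bc}(z_1z_2/\gamma_b)\,(K_b(z_1)\otimes1):\ W_b(z_1)\otimes W_c(z_2)\to W_c(\gamma_c/z_2)\otimes W_b(\gamma_b/z_1).
\end{equation}

\begin{lem}\label{lem:centre}
Any two reflections of fundamental modules have the same centre.
\end{lem}
\begin{proof}
Put $z_1=xz$ and $z_2=z$ in \eqref{eq:fuse}, with $x\in\F^\times$. By Lemma~\ref{lem:image}, the source is simple over $U$ if and only if the target is. By Theorem~\ref{thm:facts}(c), the set $\{v^{\pm n}:n\in E_{bc}\}$ is then stable under $x\mapsto\gamma_b/(\gamma_cx)$. It is also stable under inversion, and so under multiplication by $\gamma_b/\gamma_c$. As it is a non-empty finite set of powers of $v$, we get $\gamma_b=\gamma_c$.
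\end{proof}

\begin{lem}\label{lem:basic}
There is a choice of $\varsigma$, of the form $\pm v^n$, for which every basic $W_a$ has a reflection with centre $1$. This reflection is the identity if $(\om_a,\theta)=1$. In type $E_8$ it is
\[K_8(z)=\pi_\theta+\frac{1-v^hz^2}{z^2-v^h}\,\pi_0,\]
where $\pi_\theta$ and $\pi_0$ are the projections onto $V_\theta$ and $V_0$.
\end{lem}
\begin{proof}
Suppose $(\om_a,\theta)=1$. As $W_a\cong V_{\om_a}$, an operator commuting with the $e_j$, $j\in I$, is determined by its value on the lowest weight vector. The operators $f_0$ and $J'$ send this vector into the weight space of the extremal weight $w_0\om_a+\theta$, which is one-dimensional. By Theorem~\ref{thm:facts}(e), both images are extremal vectors of the global basis up to a factor $\pm v^n$. Hence $J'=\eta f_0$ on $W_a$ with $\eta=\pm v^n$, and $J$ acts on $W_a(z)$ as $(z^{-1}+\varsigma\eta z)f_0$. So the identity is a reflection with centre $(\varsigma\eta)^{-1}$. We choose $\varsigma$ to make this equal to $1$ for one such node. By Lemma~\ref{lem:centre} it is then $1$ for all of them.

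Now let $\g=E_8$. Put $w=w_8$ and $w_-=e_0^{(2)}w$, and let $0\ne w'\in V_0$. The vectors $w,e_0w,w_-$ span a three-dimensional module for the subalgebra generated by $e_0$ and $f_0$. The zero weight space is spanned by $e_0w$ and vectors killed by $e_0$ and $f_0$. Hence, for some scalar $\psi$,
\[f_0w_-=e_0w,\qquad e_0w'=\psi w_-,\qquad f_0w'=\psi w.\]
The operator $T^2$ acts on the $\mu$-weight space of $V_\la$ by $v^{(\la,\la+2\rho)-(\mu,\mu)}$. Indeed, this holds on the highest weight vector, and $T^2(f_j)=v^{-2}f_jk_j^2$ \cite[Chapter 8]{Ja}. As $(\theta,\theta+2\rho)=2h$, we have
\[Tw=\tau w_-,\qquad Tw_-=v^{2h-2}\tau^{-1}w,\qquad Tw'=w',\]
with $\tau=\pm v^n$. On the zero weight space of $V_\theta$ we have $T^2=v^{2h}$, and $T$ specialises to $w_0=-1$ at $v=1$. Thus $T=-v^h$ there. It follows that
\[J'w'=v^{2h-2}\tau^{-1}f_0w',\qquad J'w_-=v^{-2}\tau^{-1}(\pi_0-v^h\pi_\theta)f_0w_-.\]
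Take $\varsigma=-v^{2-h}\tau$. On $W_8(z)$ we then have
\[Jw'=(z^{-1}-v^hz)f_0w',\qquad Jw_-=(z^{-1}+z)\pi_\theta f_0w_-+(z^{-1}-v^{-h}z)\pi_0f_0w_-.\]
Substituting shows that the stated operator intertwines the actions of $J$ on $W_8(z)$ and $W_8(z^{-1})$ when applied to $w'$ and $w_-$. This suffices, as these two vectors generate $W_8$ under the $e_j$, $j\in I$.
\end{proof}

We fix this value of $\varsigma$ from now on.

\begin{prop}\label{prop:refl}
Every $W_a$ has a reflection $K_a(z)$ with centre $1$. The non-zero poles of $K_a(z)$ and of its inverse satisfy $z^2=v^l$ with $l\in\Z$ and $|l|\le H+2s_a$.
\end{prop}
\begin{proof}
For basic nodes this is Lemma~\ref{lem:basic}. We treat the other nodes in the order of \eqref{eq:dorey}, so suppose $W_a\subseteq M=W_b(v^m)\otimes W_c(v^n)$. Formula \eqref{eq:fuse} gives a $B$-linear isomorphism
\[K_M(z):M(z)\to M^\dagger(z^{-1}),\qquad M^\dagger=W_c(v^{-n})\otimes W_b(v^{-m}).\]
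Its factors are $K_b(v^mz)$, $K_c(v^nz)$ and $R_{bc}(v^{m+n}z^2)$. By induction and Theorem~\ref{thm:facts}(b), the poles of $K_M(z)^{\pm1}$ satisfy the stated bound.

By Lemma~\ref{lem:image}, $K_M(z)$ maps the socle of $M$ onto the socle of $M^\dagger$. The former is $W_a$. The latter is simple and isomorphic to $W_a$ over $U_I$, so it is $W_a(\gamma)$ for some $\gamma$. The restriction of $K_M(z)$ to the socles is regular and invertible wherever $K_M(z)$ is. Hence its eigenvalue on $w_a$ is regular and non-zero at these points. Dividing by this eigenvalue gives a reflection with the required poles, and $\gamma=1$ by Lemma~\ref{lem:centre}.
\end{proof}

\subsection{Specialisation at $v=\zeta$}
Let $\Oc$ be the local ring of $\C[v]$ at $\zeta$. Let $\Lambda_a\subset W_a$ be the $\Oc$-span of all words in the $e_j$ and $f_j$ applied to $w_a$. It is a lattice by Theorem~\ref{thm:facts}(e). The divided powers which act non-trivially on $W_a$ have exponent less than $2h$, so their denominators are units of $\Oc$. Thus $\Lambda_a$ is stable under divided powers, and hence under $T^{\pm1}$ and $J'$.

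\begin{lem}\label{lem:gen}
The lattice $\Lambda_a$ is generated from $w_a$ by the $e_j$ alone, and also by the $f_j$ alone, where $j\in I\cup\{0\}$.
\end{lem}
\begin{proof}
Any extremal weight can be reached from any other by a chain of reflections $\mu\mapsto s_j\mu$ with $\langle\mu,\alpha_j^\vee\rangle<0$ \cite[Section 1]{AK}. By Theorem~\ref{thm:facts}(e), all extremal vectors of the global basis therefore generate the same $\Oc$-module $\Lambda'$ under the $e_j$. For each $j$, one of these vectors is killed by $f_j$. Commuting $f_j$ through a word in the $e$'s then shows that $f_j\Lambda'\subseteq\Lambda'$. Hence $\Lambda'=\Lambda_a$. The argument for the $f_j$ is the same.
\end{proof}

\begin{prop}\label{prop:int}
With respect to the lattices $\Lambda_a$, the matrix $D_{ab}(x)R_{ab}(x)$ has entries in $\Oc[x^{\pm1}]$. The matrices $R_{ab}(\pm1)$ and $K_a(\ii)$ are defined, and have entries in $\Oc$.
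\end{prop}
\begin{proof}
Consider $W_a(y)\otimes W_b$, and the operators $e_0$, $yf_0$ and $e_j,f_j$ for $j\in I$. Modulo $y$, the first two act as $k_0\otimes e_0$ and $f_0\otimes k_0^{-1}$. By Lemma~\ref{lem:gen}, working modulo $y$, the $e$'s generate $w_a\otimes\Lambda_b$ from $w_a\otimes w_b$. The $f$'s then generate $\Lambda_a\otimes\Lambda_b$, by induction on the length of a word in the first factor. By Nakayama's lemma, words in our operators applied to $w_a\otimes w_b$ span $\Lambda_a\otimes\Lambda_b\otimes\Oc[[y]]$. Now $R_{ab}$ is an intertwiner which preserves highest weight vectors, and our operators act on its target with entries in $\Oc[y^{\pm1}]$. So $R_{ab}$ has entries in $\Oc((y))$. Therefore $D_{ab}R_{ab}$ has entries in $\F[y^{\pm1}]\cap\Oc((y))=\Oc[y^{\pm1}]$. Moreover $D_{ab}(\pm1)$ is a unit, since $\zeta^n\ne\pm1$ for $1\le n\le H$.

In the same way, $zJ\equiv f_0$ modulo $z$. So words in $zJ$ and the $f_j$, $j\in I$, applied to $w_a$ span $\Lambda_a\otimes\Oc[[z]]$. Hence $K_a(z)$ has entries in $\Oc((z))$. By Proposition~\ref{prop:refl} and \eqref{eq:width}, it has a denominator $D(z)$ which is a product of factors $z^2-v^l$ with $|l|<2H$. Then $D(z)K_a(z)$ has entries in $\Oc[z^{\pm1}]$. Finally $D(\ii)$ is a unit, since $\zeta^l\ne-1$ for $|l|<2H$.
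\end{proof}

\begin{defn}\label{def:Pi}
We define maps $\Pi_S:W_S(\ii)\to W_S(-\ii)$ as follows. Put $\Pi_\emptyset=1$ and $\Pi_a=K_a(\ii)$. For $a\notin S$, let $\Pi_{S\cup a}$ be the composite
\begin{multline*}
W_S(\ii)\otimes W_a(\ii)\xrightarrow{\Pi_S\otimes1}W_S(-\ii)\otimes W_a(\ii)\xrightarrow{\ R\ }W_a(\ii)\otimes W_S(-\ii)\\
\xrightarrow{\Pi_a\otimes1}W_a(-\ii)\otimes W_S(-\ii)\xrightarrow{\ R\ }W_S(-\ii)\otimes W_a(-\ii).
\end{multline*}
\end{defn}

Each $\Pi_S$ is $B$-linear, fixes $w_S$, and is regular at $v=\zeta$. The action of $J$ on $W_S(z)$ is odd in $z$. So, as an operator on $W_S(\ii)$, the map $\Pi_S$ commutes with $U_I$ and anticommutes with $J$.

\subsection{The classical limit $v\to1$}

\begin{prop}\label{prop:char}
The operator $\Pi_S$ is an involution, and its trace on the $\mu$-weight space is the coefficient of $e^\mu$ in $P_{\om_S}(-1)$. In particular $\tr_v(\Pi_S)$ specialises to $d(P_{\om_S}(-1))$ at $v=\zeta$.
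\end{prop}
\begin{proof}
We may assume $S\neq\emptyset$. Let $\Oc_1$ be the local ring of $\C[v]$ at $1$. Let $\Lambda\subset W_S(\ii)$ be the $\Oc_1$-span of all words in the $e_j$ and $f_j$ applied to $w_S$. Since $W_S(\ii)$ is simple, $\Lambda$ is a lattice of full rank.

The reduction $\bar\Lambda=\Lambda/(v-1)\Lambda$ is a finite-dimensional highest weight module for $\g[t^{\pm1}]$. All the non-trivial Drinfeld polynomials of $W_S(\ii)$ have the same root. Hence there is a point $t_0\in\C^\times$ such that $\mathfrak h[t^{\pm1}]$ acts on $w_S$ through evaluation at $t_0$, and $\g\otimes(t-t_0)^N\C[t^{\pm1}]$ acts as zero for large $N$ \cite{CP01}. As $\varsigma=\pm v^n$, the element $J$ acts on $\bar\Lambda$ as $e_\theta\otimes s$, where $s=\beta t^{-1}+\beta't$ and $\beta\beta'\ne0$.

A word in $U_I$ and $J$ with an odd number of $J$'s anticommutes with $\Pi_S$. If it has weight zero, it must therefore kill $w_S$. Applying this to $f_\theta\,(e_\theta\otimes s)-(e_\theta\otimes s)f_\theta$, which is the reduction of a combination of such words, gives $s(t_0)=0$. The zeros of $s$ are simple, so $\C[s]$ surjects onto $\C[t^{\pm1}]/(t-t_0)^N$. Thus $\bar\Lambda$ is a quotient of $W_{\rm loc}(\om_S)$ as a $\g[s]$-module. By Theorem~\ref{thm:facts}(f) it equals $W_{\rm loc}(\om_S)$.

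The Lie algebra $\g[s]$ is generated by $\g$ and $e_\theta\otimes s$. By Nakayama's lemma, $\Lambda$ is therefore spanned by words in $J$ and $e_j,f_j$, $j\in I$, applied to $w_S$. The operator $\Pi_S$ multiplies such a vector by $-1$ to the number of $J$'s. So $\Pi_S$ is an involution which preserves $\Lambda$, and it reduces to the parity of the grading of $W_{\rm loc}(\om_S)$. Its traces on weight spaces are integers, and can be read off at $v=1$. The first claim now follows from Theorem~\ref{thm:mac}. The second follows from the Weyl group invariance of $P_{\om_S}$.
\end{proof}

\subsection{Traces of the reflection operators}
The scalar in the next lemma is the usual crossing factor; compare \cite[Appendix A]{AK}.

\begin{lem}\label{lem:cross}
Let $M=W_S(y)$, $W=W_a(z)$ and $W'=W_a(v^{-2H}z)$, and put $x=z/y$. For every linear map $Y:W\to W'$ we have
\[(\id\otimes\tr_v)\big(R_{W',M}\,(Y\otimes1)\,R_{M,W}\big)=\tr_v(Y)\prod_{b\in S}\phi_{ab}(x)\cdot\id_M,\]
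where, for some integers $m$ and $l$ depending on $a$ and $b$,
\[\phi_{ab}(x)=\pm v^mx^l\,\frac{D_{a^*b}(v^{-H}x)\,D_{a^*b}(v^Hx^{-1})}{D_{ab}(x)\,D_{ab}(v^{2H}x^{-1})}.\]
\end{lem}
\begin{proof}
By \eqref{eq:dd} we have $U$-linear maps $\operatorname{coev}:\one\to W\otimes W^*$ and $\operatorname{ev}:W'\otimes W^*\to\one$, with $\operatorname{ev}(Y\otimes1)\operatorname{coev}=\tr_v(Y)$. By rigidity there are unique intertwiners $R^\flat:W^*\otimes M\to M\otimes W^*$ and $R^\sharp:M\otimes W^*\to W^*\otimes M$ such that
\begin{align*}
(R_{M,W}\otimes1)(1\otimes\operatorname{coev})&=(1\otimes R^\flat)(\operatorname{coev}\otimes1),\\
(1\otimes\operatorname{ev})(R_{W',M}\otimes1)&=(\operatorname{ev}\otimes1)(1\otimes R^\sharp).
\end{align*}
The left hand side of the lemma is then $(\operatorname{ev}\otimes1)(Y\otimes R^\sharp R^\flat)(\operatorname{coev}\otimes1)$. The maps $R^\flat$ and $R^\sharp$ are products of the corresponding maps for the factors of $M$. So it suffices to show that $R^\sharp R^\flat=\phi_{ab}(x)$ when $M=W_b(y)$.

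In this case $W^*\otimes M$ is simple for generic $x$, so $R^\sharp R^\flat$ is a scalar $\phi(x)$. The operators $D_{ab}(x)R_{M,W}$ and $D_{ab}(v^{2H}x^{-1})R_{W',M}$ are Laurent polynomials in $x$ which vanish at no non-zero $x$. The same then holds for $D_{ab}(x)R^\flat$ and $D_{ab}(v^{2H}x^{-1})R^\sharp$. An intertwiner with this property is unique up to a unit of $\F[x^{\pm1}]$. As $W^*\cong W_{a^*}(v^{-H}z)$, these two maps agree, up to units, with
\[D_{a^*b}(v^Hx^{-1})\,R_{W^*,M}\qquad\text{and}\qquad D_{a^*b}(v^{-H}x)\,R_{M,W^*}.\]
Since $R_{M,W^*}R_{W^*,M}=1$, this gives the formula for $\phi$ up to a unit.

To find the unit, take $Y=1$ and let $x\to0$. Then $R_{W',M}R_{M,W}$ tends to $R_{ab}(\infty)R_{ba}(0)=1$, so $\phi(0)=1$. The extreme coefficients of all the polynomials $D$ are of the form $\pm v^n$. Hence the unit is $\pm v^mx^l$.
\end{proof}

\begin{prop}\label{prop:rec}
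For $a\notin S$ we have
\[\big|d(P_{\om_{S\cup a}}(-1))\big|=\big|d(P_{\om_S}(-1))\big|\cdot\big|d(P_{\om_a}(-1))\big|\cdot\prod_{b\in S}c_{ab}.\]
\end{prop}
\begin{proof}
By Proposition~\ref{prop:int}, the identity of Lemma~\ref{lem:cross} can be specialised to $v=\zeta$, $y=-\ii$, $z=\ii$, with $Y=\Pi_a$. Since $\zeta^{2H}=-1$, the module $W'$ becomes $W_a(-\ii)$. The operator inside the partial trace becomes the composite of the last three maps in Definition~\ref{def:Pi}. Hence at $v=\zeta$ we have
\[\tr_v(\Pi_{S\cup a})=\tr_v(\Pi_S)\,\tr_v(\Pi_a)\prod_{b\in S}\phi_{ab}(-1).\]
As $\zeta^H=\ii$, we also have
\[|\phi_{ab}(-1)|=\left|\frac{D_{a^*b}(\ii)D_{a^*b}(-\ii)}{D_{ab}(-1)D_{ab}(1)}\right|=\frac{\prod_{n\in E_{a^*b}}|1+\zeta^{2n}|}{\prod_{n\in E_{ab}}|1-\zeta^{2n}|}=c_{ab}.\]
The result follows from Proposition~\ref{prop:char}.
\end{proof}

\section{Dimensions in the category $\Ca_A$}\label{sec:desc}

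It remains to relate the polynomials $P_{\om_S}(-1)$ to the simple objects of $\Ca_A$, and to find the initial values for the recursion. Both come from a positivity argument in the Grothendieck ring.

\subsection{The Grothendieck ring modulo the fermion}
The class of $g$ is central, so we can form the ring $\bar K=K_0(\Ca_A)_{\mathbb R}/(g-1)$. We give it the inner product
\[\langle X,Y\rangle=\dim\Hom(X,\,Y\oplus(g\otimes Y)).\]
It has an orthogonal basis indexed by the $g$-orbits of simple objects. The squared norm of a basis vector is $1$ for a free orbit, and $2$ for a fixed object. We call a vector \emph{non-negative} if its coordinates in this basis are non-negative. The dimension function descends to $\bar K$, and we keep the notation $F$ for the map $\mathcal R\to\bar K$.

\begin{lem}\label{lem:form}
We have $\langle F(f),F(f')\rangle=(f,f')_{-1}$ for all $f,f'\in\mathcal R$. Moreover $\dim\bar K=2^r$.
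\end{lem}
\begin{proof}
Let $m_\nu$ be the multiplicity of $L_\nu$ in $\one\oplus g$. The product of \eqref{eq:fock} with $\Delta_{p^2}$ is $\Delta_{-p}$. We expand this product by the Weyl--Kac character formula. Each $e^\mu$ then has a monomial in $p$ as its coefficient, so we may put $p=1$. This gives
\begin{equation}\label{eq:NS}
\Delta_{-1}=\sum_\nu m_\nu\sum_{u\in\mathcal W_{2h}}\varepsilon(u)\,e^{u(\nu+\rho)-\rho}.
\end{equation}
By \eqref{eq:KW} and Frobenius reciprocity,
\[(f,f')_{-1}=\sum_\nu m_\nu\,[\bar ff':L_\nu]=\langle F(\bar ff'),\one\rangle=\langle F(f),F(f')\rangle.\]

Now compare \eqref{eq:NS} with \eqref{eq:denom}. We find that $m_\nu=1$ if $\nu+\rho\in\mathcal W_h\rho$, and $m_\nu=0$ otherwise. The group $\mathcal W_h$ acts freely on the orbit of $\rho$, so the number of such $\nu$ is $[\mathcal W_h:\mathcal W_{2h}]=2^r$. By Theorem~\ref{thm:BEK} this number is $\dim\bar K$.
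\end{proof}

Put $p_S=F(P_{\om_S}(-1))$. By Theorem~\ref{thm:mac} and Lemma~\ref{lem:form}, the $p_S$ form an orthogonal basis of $\bar K$, with $\langle p_S,p_S\rangle=2^{|S|}$. If $\la$ is not of the form $\om_S$, then $F(P_\la(-1))$ has norm zero, and so vanishes.

\subsection{The simple objects}

\begin{prop}\label{prop:simples}
For each $S\subseteq I$ there is a simple object $X_S$ with $p_S=2^{\lfloor|S|/2\rfloor}X_S$ in $\bar K$. The $X_S$ represent the $g$-orbits of simple objects, and $g\otimes X_S\cong X_S$ if and only if $|S|$ is odd. Furthermore
\[2^{-|S|/2}\,d(p_S)=2^{-|I\setminus S|/2}\,d(p_{I\setminus S}).\]
\end{prop}
\begin{proof}
Choose a linear functional which is positive on the simple roots and separates the weights $\om_S$. List the subsets as $S_1,\dots,S_N$, with $N=2^r$, in increasing order of its value on $\om_S$. Then $I\setminus S_j=S_{N+1-j}$. Let $\bar K_j$ be the span of $p_{S_1},\dots,p_{S_j}$. The triangularity in Theorem~\ref{thm:mac} gives
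\begin{equation}\label{eq:tri}
F(\chi_{\om_{S_j}})\in p_{S_j}+\bar K_{j-1}.
\end{equation}
The weights $\om_S$ satisfy $(\om_S,\theta)<h$, so $F(\chi_{\om_S})$ is the class of an object. Thus $\bar K_j$ is spanned by non-negative vectors.

Let $\sigma$ be a spinor, and put $\xi=\sigma/d(\sigma)\in\bar K$. Then $\xi^*=\xi$ and $\xi^2=1$. The map $\Theta(y)=\xi y^*$ is therefore an isometry of $\bar K$. It preserves dimensions and non-negative vectors. The spinors restrict to multiples of $L_\rho$, so
\[\langle F(\chi_{\om_S}),\Theta F(\chi_{\om_{S'}})\rangle=\langle F(\chi_{\om_S}\chi_{\om_{S'}}),\xi\rangle=2^{r/2}\,[\chi_{\om_S}\chi_{\om_{S'}}:L_\rho].\]
Fusion multiplicities are bounded by tensor product multiplicities. Hence this pairing vanishes unless $\om_S+\om_{S'}\ge\rho$, that is, unless $\om_S\ge\om_{I\setminus S'}$. It follows that $\Theta\bar K_{N-j}$ is orthogonal to $\bar K_j$. Counting dimensions gives $\Theta\bar K_{N-j}=\bar K_j^\perp$.

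So $\bar K_j$ and its orthogonal complement are both spanned by non-negative vectors. Orthogonal non-negative vectors have disjoint supports, and hence $\bar K_j$ is a coordinate subspace. As this holds for all $j$, the line $\bar K_j\cap\bar K_{j-1}^\perp$ is spanned by a simple object $X_{S_j}$. This line contains $p_{S_j}$. By \eqref{eq:tri} we get $p_S=mX_S$ for a positive integer $m$. Now $m^2\langle X_S,X_S\rangle=2^{|S|}$ and $\langle X_S,X_S\rangle\in\{1,2\}$. This forces $m=2^{\lfloor|S|/2\rfloor}$, and shows that $X_S$ is fixed by $g$ exactly when $|S|$ is odd.

Finally, $\Theta$ maps $\bar K_{N+1-j}\cap\bar K_{N-j}^\perp$ onto $\bar K_{j-1}^\perp\cap\bar K_j$. It therefore maps the non-negative unit vector $2^{-|I\setminus S|/2}p_{I\setminus S}$ to $2^{-|S|/2}p_S$. Taking dimensions gives the last claim.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:eval}]
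Put $\epsilon_S=2^{-|S|/2}d(P_{\om_S}(-1))$. By Proposition~\ref{prop:simples}, these numbers are positive and satisfy $\epsilon_S=\epsilon_{I\setminus S}$. In particular $\epsilon_I=\epsilon_\emptyset=1$. By Proposition~\ref{prop:rec},
\[\epsilon_{S\cup a}=\epsilon_S\,\epsilon_a\prod_{b\in S}c_{ab}\qquad(a\notin S).\]
Taking $S=I\setminus a$ gives $\epsilon_a^2\prod_{b\ne a}c_{ab}=1$. As $c_{ab}=c_{ba}$ by Theorem~\ref{thm:facts}(b), induction on $|S|$ now gives
\[\epsilon_S=\prod_{a\in S}\prod_{b\ne a}c_{ab}^{-1/2}\prod_{\{a,b\}\subseteq S}c_{ab}=\delta_S.\]
This is Theorem~\ref{thm:eval}.

For $|S|$ odd we give $X_S$ the label $S$. For $|S|$ even we give $X_S$ and $g\otimes X_S$ the labels $(S,+)$ and $(S,-)$. By Proposition~\ref{prop:simples} these are all the simple objects, and $d(X_S)=2^{|S|/2-\lfloor|S|/2\rfloor}\delta_S$. This is Theorem~\ref{thm:main}.
\end{proof}

\subsection{Examples}
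The multisets $E_{ab}$ can be found in \cite{FO,OS}. In the simply laced types, the multiplicity of $n\le h$ in $E_{ab}$ is the coefficient of $z^{n-1}$ in the $(a,b)$ entry of $(z+z^{-1}-\Gamma)^{-1}$, where $\Gamma$ is the adjacency matrix of the Dynkin diagram \cite{Fu}. When $a^*=a$, Definition~\ref{def:c} reduces to $c_{ab}=\prod_{n\in E_{ab}}\cot\frac{\pi n}{2H}$. The factors for $n$ and $H-n$ then cancel.

\emph{Classical types.} In type $A$ with $a<b$ and $a+b\le h$ we have
\[E_{ab}=\{b-a+2,\,b-a+4,\dots,b+a\},\qquad h-E_{a^*b}=\{b-a,\,b-a+2,\dots,b+a-2\},\]
so the product telescopes. The case $a+b>h$ follows from $c_{ab}=c_{a^*b^*}$. For non-spin nodes in type $D$, the multiset $E_{ab}$ is the union of $\{b-a+2,\dots,b+a\}$ and $h-\{b-a,\dots,b+a-2\}$, again in steps of two. This gives $t(b-a)/t(b+a)$. The other entries of \eqref{eq:classical} are obtained in the same way, using the standard evaluation of $\prod_j\sin\frac{\pi j}{r-1}$ for the last one.

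\emph{Type $G_2$.} Here $H=12$ and $E_{12}=\{7,11\}$, so $c_{12}^{-1}=5+2\sqrt6$. There are four invertible objects and two objects of dimension $2+\sqrt6$, in agreement with \cite{CRT}.

\emph{Type $F_4$.} With $t_n=\tan\frac{\pi n}{36}$, the dimensions of all 24 simple objects are determined by
\[c_{12}=t_2t_4,\quad c_{13}=t_3t_5t_{11},\quad c_{14}=t_4t_{10},\quad c_{23}=t_1t_3t_7,\quad c_{24}=t_2t_8,\quad c_{34}=t_1t_5t_{15}.\]
For instance $d(\{4\})\approx14.307$, which is the quantum dimension of the 26-dimensional representation at level 9.

\emph{Type $E_8$.} There are 384 simple objects. With $t_n=\tan\frac{\pi n}{60}$, we find
\[d(\{8\})^2=2\,t_{14}t_{18}t_{21}t_{24}t_{25}t_{28}t_{29},\]
so $d(\{8\})\approx100.716$. As a check, $P_\theta(-1)=\chi_\theta-1$, and the quantum dimension of the adjoint representation at level 30 is approximately $101.716$.

\end{document}
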